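\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Rs}{R_{\mathrm{sum}}}

\begin{document}

\title{A Tensorization Lemma and the Sum Rate of Multiple Description Coding Under One-Sided Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimum sum rate of multiple description coding under one-sided distortion measures, for which each receiver must output a guaranteed lower bound on the source. The result holds for every finite memoryless source, any number of descriptions, any tree of receivers and all distortion levels, and it extends to nonnegative real-valued sources with finite mean. The Venkataramani-Kramer-Goyal scheme is optimal, and it needs neither a common layer nor any refinement layer. The converse rests on a tensorization lemma for geometric programs. Among list reconstruction problems, we also show that the common layer can be dropped for all sources and costs if and only if the permitted lists are nested. For the exponential source we obtain a counterpart of Ozarow's high-resolution formula.
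\end{abstract}

\begin{keywords}
Geometric programming, list reconstruction, multiple description coding, one-sided distortion, sum rate, tensorization.
\end{keywords}

\section{Introduction}

The central question in multiple description coding is how much rate is needed for prescribed subsets of the descriptions to yield reconstructions of prescribed quality. El Gamal and Cover (EGC) \cite{EGC} gave a scheme for two descriptions, Zhang and Berger (ZB) \cite{ZB} improved it with a common layer, and Venkataramani, Kramer, and Goyal (VKG) \cite{VKG} extended both schemes to $L$ descriptions. Wang, Chen, Zhao, Cuff, and Permuter \cite{WCZCP} showed that several refinement layers in these schemes are redundant, and singled out tree-structured distortion constraints as the natural setting for the VKG scheme. Their results compare inner bounds with one another and leave open when those bounds are optimal. Brolin, Chen, and Liu \cite{BCL} have recently shown that the ZB region is not tight in general, so some restriction on the problem is unavoidable.

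Matching converses are scarce. For two descriptions, the classical ones cover the quadratic Gaussian case \cite{Ozarow}, the case of no excess sum rate \cite{Ahlswede}, and the case in which a side receiver recovers a fixed function of the source \cite{FuYeung}. To these, \cite{BCL} adds a class of list reconstruction problems in which both marginal rate-distortion bounds are attained at once. For more descriptions, the Gaussian sum rate is known under individual and central constraints \cite{WV,Chen} and under tree-structured constraints \cite{XCW}. Song, Shao, and Chen \cite{SSC} gave a lower bound for general sources under symmetric constraints. To our knowledge, no lossy criterion with a nontrivial excess-rate tradeoff has been solved for arbitrary source distributions on arbitrary trees.

This paper solves the sum-rate problem for such a family of criteria. The source alphabet is totally ordered, no reconstruction may exceed the source, and each receiver measures the shortfall on its own scale. The standard example is the one-sided error $x-y$ with $y\le x$, which for the exponential source plays the part that squared error plays for the Gaussian source \cite{Verdu}. \O stergaard, Erez, and Zamir \cite{OEZ} studied independent encodings of that source, combined by taking their maximum.

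The converse is derived from the following lemma. All logarithms are natural.

\begin{lemma}\label{le:tensor}
Let $p$ be a positive probability vector on $\cX=\{1,\dots,m\}$. Consider a finite rooted tree with root $o$, and let $\ch(v)$ be the set of children of node $v$. To each node attach a nonnegative $m\times m$ matrix $c_v$ with positive diagonal. Call a family of functions $F_v:\cX^n\to[0,\infty)$ \emph{admissible} if each $F_v$ is nondecreasing in every coordinate and
\begin{equation}\label{eq:adm}
\sum_{x\in\cX^n}\Big(\prod_{t=1}^n c_v(z_t,x_t)\Big)F_v(x)\le\prod_{u\in\ch(v)}F_u(z)
\end{equation}
for all $v$ and all $z\in\cX^n$, an empty product being $1$. Let $J_n$ be the supremum of $\E[\log F_o(X^n)]$ over admissible families, where $X^n$ is i.i.d.\ with law $p$. Then $J_1$ is finite and attained, and $J_n=nJ_1$ for all $n$.
\end{lemma}

Appendix \ref{app:tensor} contains the proof. The lemma is useful because every code of blocklength $n$ produces an admissible family on $\cX^n$, and every admissible family on $\cX$ can be turned back into a test channel. For $n=1$ the optimization is a geometric program. Chiang and Boyd \cite{CB} used such programs for the point-to-point rate-distortion function. Here the Lagrange multipliers supply the auxiliary random variables that Ozarow \cite{Ozarow} introduced into the converse.

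Section \ref{sec:two} sets up the problem, states the result for two descriptions, and shows that it fails for lists that are not nested. Section \ref{sec:L} proves the general theorem. Real-valued sources are treated in Section \ref{sec:real}, and Section \ref{sec:end} discusses the method and its limits.

\section{Applications to the 2-description case}\label{sec:two}

We define the problem for general $L$. Let $\cI_L=\{1,\dots,L\}$. A \emph{tree of receivers} is a family $\cT$ of nonempty subsets of $\cI_L$ that contains $\cI_L$ and all singletons, and in which any two members are nested or disjoint. The children of $K\in\cT$ are the maximal members of $\cT$ strictly contained in $K$. They partition $K$ when $|K|\ge2$.

The source $X(1),X(2),\dots$ is i.i.d.\ with law $p$ on $\cX=\{1,\dots,m\}$. Receiver $K$ has a nondecreasing function $g_K:\cX\to\mathbb{R}$, and its distortion measure is
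\begin{equation*}
d_K(x,y)=g_K(x)-g_K(y),\qquad y\le x.
\end{equation*}
Reconstructions $y>x$ are forbidden. Taking $g_K$ constant removes the constraint at receiver $K$.

\begin{definition}\label{def:code}
A code of blocklength $n$ maps $X^n$ to descriptions $M_k\in\mathcal{C}_k$, $k\in\cI_L$. Each receiver $K\in\cT$ computes a sequence $Y_K^n$ from $(M_k)_{k\in K}$, with $Y_K(t)\le X(t)$ almost surely for all $t$. Given $D=(D_K)_{K\in\cT}\ge0$, the minimum sum rate $\Rs(D)$ is the least $R$ such that, for every $\epsilon>0$ and all large $n$, some code satisfies
\begin{equation*}
\frac1n\sum_{k=1}^L\log|\mathcal{C}_k|\le R+\epsilon,\qquad
\frac1n\sum_{t=1}^n\E[d_K(X(t),Y_K(t))]\le D_K+\epsilon,\quad K\in\cT.
\end{equation*}
\end{definition}

We may assume that $p$ is positive. Indeed, a valid output can always be raised to the least letter of positive probability that is not below it. A \emph{test channel} is a joint law of $(Q,X,(Y_K)_{K\in\cT})$ in which $X\sim p$, the time-sharing variable $Q$ is finite and independent of $X$, and $Y_K\le X$ for all $K$. It \emph{meets} $D$ if $\E[d_K(X,Y_K)]\le D_K$ for all $K$.

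\begin{theorem}\label{th:two}
For $L=2$, every source and every $D\ge0$,
\begin{equation*}
\Rs(D)=\min\big[I(X;Y_{\{1\}},Y_{\{2\}},Y_{\{1,2\}}|Q)+I(Y_{\{1\}};Y_{\{2\}}|Q)\big],
\end{equation*}
where the minimum is over test channels that meet $D$.
\end{theorem}

This is the case $L=2$ of Theorem \ref{th:main} below. It says that the EGC scheme attains the minimum sum rate, however large the excess rate may be.

One-sided distortion is a form of list reconstruction, since the output $y$ certifies that $X\in\{y,\dots,m\}$. In a general \emph{list problem} one fixes a family $\mathcal{L}$ of subsets of a finite alphabet $\cX$, with $\cX\in\mathcal{L}$. At each time, receiver $K$ must output a member of $\mathcal{L}$ containing the source letter. It pays a cost that depends only on $K$ and on the list, and its average cost is constrained by $D_K$. Two incomparable lists are enough to make the conclusion of Theorem \ref{th:two} fail.

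\begin{proposition}\label{pr:lists}
If $\mathcal{L}$ has two members neither of which contains the other, then there are a source, costs and constraints for which the EGC scheme with time sharing does not attain the minimum sum rate.
\end{proposition}
\begin{proof}
Take $S,S'\in\mathcal{L}$, $x\in S\setminus S'$ and $x'\in S'\setminus S$, and let $X$ be uniform on $\{x,x'\}$. The lists of cost $0$ are $S$ for receiver $\{1\}$, $S'$ for receiver $\{2\}$, and both $S$ and $S'$ for the central receiver. Every other list costs $1$. Fix $0<\delta<1/8$ and put $D_{\{1\}}=D_{\{2\}}=3/4-\delta/2$ and $D_{\{1,2\}}=0$.

Let $A$ and $B$ be the side lists in an EGC scheme. The central list determines $X$, so by data processing the sum rate is at least $\log2+I(A;B|Q)$. Given $Q=q$, the events $\{A=S\}$ and $\{B=S'\}$ are disjoint and have probabilities $a,b\le1/2$. The joint law of $(A,B)$ therefore avoids a set to which the product of its marginals gives mass $ab$. Hence
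\begin{equation*}
I(A;B|Q=q)\ge-\log(1-ab)\ge ab\ge\tfrac12\big(a+b-\tfrac12\big).
\end{equation*}
The average of $a+b$ is at least $1/2+\delta$, so the sum rate is at least $\log2+\delta/2$.

Now use a common layer as in \cite{ZB}. Let $W\in\{x,x'\}$ equal $X$ with probability $1/2+\delta$, the flip being independent of $X$. Both descriptions carry a codeword $W^n$ of rate $I(X;W)$. Description 1 also conveys the source on the positions where $W=x$, and description 2 conveys it on the others. Receiver $\{1\}$ outputs $S$ where $X=W=x$, and receiver $\{2\}$ outputs $S'$ where $X=W=x'$. Elsewhere, and if encoding fails, they output $\cX$. All constraints are met, at sum rate
\begin{equation*}
2I(X;W)+H(X|W)=\log2+I(X;W)\le\log2+4\delta^2<\log2+\delta/2.
\end{equation*}
\end{proof}

\section{Applications to the $L$-description case}\label{sec:L}

Write $Y_\cT=(Y_K)_{K\in\cT}$ and $Y_{(K)}=(Y_C:C\in\cT,\ C\subsetneq K)$. For a test channel, define
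\begin{equation}\label{eq:Phi}
\Phi=\sum_{K\in\cT}H(Y_K|Y_{(K)},Q)-H(Y_\cT|X,Q).
\end{equation}
In the notation of \cite{WCZCP}, this is the VKG sum rate $\psi(\cI_L)$ with $X_\emptyset=Q$, with $X_K=Y_K$ for $K\in\cT$, and with all other auxiliary variables constant.

For $\lambda=(\lambda_K)_{K\in\cT}\ge0$, put $w_K(y)=e^{\lambda_Kg_K(y)}$ and
\begin{equation}\label{eq:c}
c_K(z,x)=\begin{cases}
1/w_K(x)-1/w_K(x+1),&x<z,\\
1/w_K(z),&x=z,\\
0,&x>z.
\end{cases}
\end{equation}
These matrices are nonnegative because $w_K$ is nondecreasing. Let $J(\lambda)$ be the number $J_1$ of Lemma \ref{le:tensor} for the tree $\cT$, rooted at $\cI_L$, with the matrices (\ref{eq:c}). It is the value of a convex program with at most $(2L-1)m$ variables.

\begin{theorem}\label{th:main}
For every source, every tree of receivers, all nondecreasing functions $g_K$ and every $D\ge0$,
\begin{equation}\label{eq:main}
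\Rs(D)=\min\Phi=\sup_{\lambda\ge0}\Big\{\sum_{K\in\cT}\lambda_K\big(\E[g_K(X)]-D_K\big)-J(\lambda)\Big\},
\end{equation}
where the minimum is over test channels that meet $D$.
\end{theorem}

The proof uses three lemmas. The first is the converse.

\begin{lemma}\label{le:conv}
For every $n$, every code of blocklength $n$, even with a randomized encoder, and every $\lambda\ge0$,
\begin{equation*}
\sum_{k=1}^L\log|\mathcal{C}_k|\ge\sum_{K\in\cT}\lambda_K\sum_{t=1}^n\E[g_K(Y_K(t))]-nJ(\lambda).
\end{equation*}
\end{lemma}
\begin{proof}
Inequalities between sequences are understood coordinatewise. Let $y_K(m_K)$ be the output of receiver $K$ on the descriptions $m_K=(m_k)_{k\in K}$. Receiver $K$ can compute the outputs of its descendants. Replacing its output by their coordinatewise maximum with its own keeps the output valid and does not decrease $g_K$. We may thus assume that $y_C(m_C)\le y_K(m_K)$ for all $m_K$ whenever $C\subseteq K$.

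Let $\pi_k$ be the law of $M_k$, and let $W_K(y)=\prod_tw_K(y_t)$. Define
\begin{equation*}
\omega_K(m_K)=\prod_{k\in K}\pi_k(m_k)\prod_{C\in\cT,\,C\subseteq K}W_C(y_C(m_C)),\qquad
F_K(x)=\sum_{m_K}\omega_K(m_K)\mathbf{1}\{y_K(m_K)\le x\}.
\end{equation*}
The sum runs over all tuples $m_K$, including those the encoder never produces. Each $F_K$ is nondecreasing. By telescoping,
\begin{equation*}
\sum_{x\in\cX}c_K(z,x)\mathbf{1}\{y\le x\}=\frac{\mathbf{1}\{y\le z\}}{w_K(y)},\qquad y,z\in\cX.
\end{equation*}
Applying this identity in each coordinate shows that the left side of (\ref{eq:adm}) at node $K$ equals
\begin{equation}\label{eq:lhs}
\sum_{m_K}\frac{\omega_K(m_K)}{W_K(y_K(m_K))}\mathbf{1}\{y_K(m_K)\le z\}.
\end{equation}
If $K=\{k\}$, this is at most $\sum_{m_k}\pi_k(m_k)=1$. Otherwise the ratio in (\ref{eq:lhs}) equals $\prod_{C\in\ch(K)}\omega_C(m_C)$, and the indicator is at most $\prod_{C\in\ch(K)}\mathbf{1}\{y_C(m_C)\le z\}$. The children partition $K$, so the resulting sum factors as $\prod_{C\in\ch(K)}F_C(z)$. The family $(F_K)$ is therefore admissible, and Lemma \ref{le:tensor} gives
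\begin{equation}\label{eq:useTensor}
\E[\log F_{\cI_L}(X^n)]\le nJ(\lambda).
\end{equation}

Let $M=(M_1,\dots,M_L)$. Every tuple $m$ with $P(m|x)>0$ satisfies $y_{\cI_L}(m)\le x$, and so contributes to $F_{\cI_L}(x)$. By Jensen's inequality,
\begin{equation*}
\E\left[\log\frac{\omega_{\cI_L}(M)}{P(M|X^n)F_{\cI_L}(X^n)}\right]\le0.
\end{equation*}
Substituting the definition of $\omega_{\cI_L}$ gives
\begin{equation*}
\sum_{k=1}^LH(M_k)-H(M|X^n)\ge\sum_{K}\lambda_K\sum_t\E[g_K(Y_K(t))]-\E[\log F_{\cI_L}(X^n)].
\end{equation*}
The left side is at most $\sum_k\log|\mathcal{C}_k|$, and (\ref{eq:useTensor}) finishes the proof.
\end{proof}

The second lemma shows that nothing was lost in passing from codes to admissible families. It is here that the total order is needed.

\begin{lemma}\label{le:real}
For every $\lambda\ge0$ there is a test channel with constant $Q$ such that
\begin{equation*}
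\Phi\le\sum_{K\in\cT}\lambda_K\E[g_K(Y_K)]-J(\lambda).
\end{equation*}
\end{lemma}
\begin{proof}
See Appendix \ref{app:real}.
\end{proof}

The third lemma is the achievability result of \cite{VKG}, adapted to the hard constraint $Y_K\le X$.

\begin{lemma}\label{le:ach}
If a test channel meets $D$, then $\Rs(D)\le\Phi$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:ach}.
\end{proof}

\begin{IEEEproof}[Proof of Theorem \ref{th:main}]
Let $\mathcal{S}$ be the set of vectors $(r,d)=(\Phi,(\E[d_K(X,Y_K)])_K)$ arising from test channels with constant $Q$. This set is compact, and general test channels give its convex hull. The choice $Y_K=X$ meets every $D\ge0$. The minimum in (\ref{eq:main}) therefore exists, and by the minimax theorem
\begin{equation*}
\min\Phi=\sup_{\lambda\ge0}\ \min_{(r,d)\in\mathcal{S}}\Big[r+\sum_K\lambda_K(d_K-D_K)\Big].
\end{equation*}
By Lemma \ref{le:real}, this is at most the supremum in (\ref{eq:main}). By Lemma \ref{le:conv}, that supremum is at most $\Rs(D)$. By Lemma \ref{le:ach}, $\Rs(D)\le\min\Phi$. The three quantities are thus equal.
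\end{IEEEproof}

{\em Remark}: Suppose that only the individual and central receivers are constrained, and that the individual receivers have the same $g_K$ and $D_K$. Time sharing over permutations then equalizes the rates, so Theorem \ref{th:main} gives the complete rate-distortion function of this symmetric problem.

The formula (\ref{eq:Phi}) has a refinement layer at every internal node. The substitution lemma of \cite{WCZCP} removes all of them. It states that, for finite random variables $(U,V,W)$, there is a finite $Z$ independent of $V$ such that $W$ is a function of $(V,Z)$ and $U-(V,W)-Z$ is a Markov chain.

\begin{corollary}\label{cor:flat}
Under the assumptions of Theorem \ref{th:main},
\begin{equation}\label{eq:flat}
\Rs(D)=\min\Big[\sum_{k=1}^LH(U_k|Q)-H(U_1,\dots,U_L|X,Q)\Big].
\end{equation}
The minimum is over finite $Q,U_1,\dots,U_L$ and reconstructions $Y_K=\phi_K(Q,(U_k)_{k\in K})$ such that $(Q,X,Y_\cT)$ is a test channel that meets $D$.
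\end{corollary}
\begin{proof}
The scheme of Appendix \ref{app:ach}, applied to $U_1,\dots,U_L$, achieves the right side of (\ref{eq:flat}). For the reverse inequality, take an optimal test channel. For each internal node $K$ in turn, apply the substitution lemma with $V=(Y_{(K)},Q)$, $W=Y_K$, and $U$ the collection of all variables constructed so far. Call the result $Z_K$. Then
\begin{equation*}
H(Z_K)-H(Z_K|Y_K,Y_{(K)},Q)=H(Y_K|Y_{(K)},Q).
\end{equation*}
Let $U_k$ consist of $Y_{\{k\}}$ and those $Z_K$ with $\min K=k$. Receiver $K$ can compute $Y_K$ recursively from $Q$ and $(U_k)_{k\in K}$. With sums over $K$ restricted to internal nodes,
\begin{align*}
\sum_kH(U_k|Q)&\le\sum_kH(Y_{\{k\}}|Q)+\sum_KH(Z_K),\\
H(U_1,\dots,U_L|X,Q)&=H(Y_\cT|X,Q)+\sum_KH(Z_K|Y_K,Y_{(K)},Q).
\end{align*}
Hence the expression in (\ref{eq:flat}) is at most $\Phi$.
\end{proof}

We can now identify the list problems in which a common layer is never needed.

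\begin{theorem}\label{th:lists}
Let $\mathcal{L}$ be a family of subsets of a finite set $\cX$, with $\cX\in\mathcal{L}$. The following are equivalent.
\begin{enumerate}
\item For every source on $\cX$, every tree of receivers, all costs and all feasible constraints, the minimum sum rate is attained by the VKG scheme with $X_\emptyset$ independent of $X$.
\item The family $\mathcal{L}$ is totally ordered by inclusion.
\end{enumerate}
\end{theorem}
\begin{proof}
For $L=2$ the scheme in 1) is the EGC scheme with time sharing, so Proposition \ref{pr:lists} shows that 1) implies 2).

Conversely, let the lists be $\cX=S_1\supset S_2\supset\cdots\supset S_m$, and put $X'=\max\{j:X\in S_j\}$. The list $S_y$ is valid exactly when $y\le X'$. Let $-g_K(y)$ be the least cost to receiver $K$ among $S_1,\dots,S_y$. Then $g_K$ is nondecreasing, and the list problem becomes a one-sided problem for $X'$. A code for $X$ is a code for $X'$ with a randomized encoder, to which Lemma \ref{le:conv} applies. A test channel for $X'$ is also one for $X$, with the same value of $\Phi$. Theorem \ref{th:main} now gives 1).
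\end{proof}

\section{Applications to Real-Valued Sources}\label{sec:real}

In this section $X$ is a nonnegative real random variable with finite mean, and every receiver uses the one-sided error $d(x,y)=x-y$, $0\le y\le x$. Test channels are defined as before, with each $Y_K$ taking finitely many values.

\begin{corollary}\label{cor:real}
For every such source, every tree of receivers and all $D_K>0$, the minimum sum rate is the infimum of $\Phi$ over test channels that meet $D$.
\end{corollary}
\begin{proof}
Call the infimum $\varphi(D)$. It is finite and convex, and hence continuous, on the open positive orthant.

Given a test channel, let $\hat X$ be the largest number not exceeding $X$ among $0$ and the values of the $Y_K$. Then $Y_K\le\hat X\le X$, and replacing $X$ by $\hat X$ does not increase $\Phi$. Lemma \ref{le:ach}, applied to $\hat X$, gives $\Rs(D)\le\varphi(D)$.

For the converse, let $q(x)=\Delta\lfloor\min(x,B)/\Delta\rfloor$ and $\eta=\Delta+\E[(X-B)^+]$. Any random variable $Y$ with $0\le Y\le X$ satisfies $\E[Y-q(Y)]\le\eta$. Applying $q$ to the outputs of a code for $X$ gives a randomized code for $q(X)$, with each distortion increased by at most $\eta$. A test channel for $q(X)$ is a test channel for $X$, with each distortion increased by at most a further $\eta$. Lemma \ref{le:conv} and Theorem \ref{th:main} thus give $\Rs(D)\ge\varphi((D_K+2\eta)_K)$. Now let $\Delta\to0$ and $B\to\infty$.
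\end{proof}

For the exponential source the sum rate has a closed form at high resolution.

\begin{theorem}\label{th:exp}
Let $X$ be exponential with mean $1$, and let $L\ge2$. Suppose that each individual receiver has distortion constraint $d<1$, the central receiver has constraint $d_0\in(0,d/L]$, and there are no other receivers. Then
\begin{equation}\label{eq:exp}
0\le\Rs-\log\frac{(L-1)^{L-1}}{L^L\,d_0\,(d-d_0)^{L-1}}\le O(d)
\end{equation}
as $d\to0$ with $L$ fixed, uniformly in $d_0$. The lower bound holds for all $d<1$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:exp}.
\end{proof}

{\em Remark}: For $L=2$ the main term is $-\log[4d_0(d-d_0)]$, exactly twice the high-resolution form of Ozarow's sum rate for a unit-variance Gaussian source. For $d_0<d/2$ and $d<1/4$ it exceeds both point-to-point bounds, $-2\log d$ and $-\log d_0$.

\section{Concluding Remarks}\label{sec:end}

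We have determined the minimum sum rate under one-sided distortion for all sources and all trees of receivers, and shown that a single layer of the VKG scheme attains it.

The proof can be read as a systematic form of Ozarow's method. That method lower bounds the dependence between descriptions by means of a noisy copy of the source, given which the optimal descriptions are independent. For a Gaussian source the copy is obtained by adding Gaussian noise. For an arbitrary source there is no evident candidate. In Appendix \ref{app:tensor}, the multiplier vectors $\alpha_v$ are the laws of such copies, one for each node, and the optimality conditions supply the channels that link them.

Two limitations should be stated. First, Theorem \ref{th:main} concerns the sum rate. Unequal weights on the rates introduce terms such as $I(X^n;M_1)$, which our argument does not handle, and we do not determine the whole rate region. Second, the theorem does not cover the binary symmetric source under Hamming distortion, where errors in both directions are allowed and the common layer is known to help \cite{ZB}.

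\appendices

\section{Proof of Lemma \ref{le:tensor}}\label{app:tensor}

\emph{Step 1: the case $n=1$.} By (\ref{eq:adm}),
\begin{equation}\label{eq:diag}
c_v(z,z)F_v(z)\le\prod_{u\in\ch(v)}F_u(z).
\end{equation}
Induction from the leaves shows that admissible families are uniformly bounded above. If the objective is finite, then $F_o$ is positive, and (\ref{eq:diag}) makes every $F_v$ positive. In the variables $f_v=\log F_v$, the problem is to maximize $\sum_xp(x)f_o(x)$ subject to
\begin{align}
\log\sum_xc_v(z,x)e^{f_v(x)}&\le\sum_{u\in\ch(v)}f_u(z),\qquad z\in\cX,\label{eq:gp1}\\
f_v(x)&\le f_v(x+1),\qquad 1\le x<m.\label{eq:gp2}
\end{align}
This is a convex program. It is strictly feasible: take strictly increasing functions $F_v$ and scale them down, proceeding from the leaves to the root. On a superlevel set of the objective, $f_o$ is bounded below because $p>0$, and (\ref{eq:diag}) then bounds every $f_v$ below. A maximizer $f^*=\log F^*$ therefore exists. By Slater's condition it satisfies the Karush-Kuhn-Tucker conditions \cite[Sec.~5.5]{BV}.

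Let $\alpha_v(z)\ge0$ and $\beta_v(x)\ge0$ be the multipliers of (\ref{eq:gp1}) and (\ref{eq:gp2}), and put $\beta_v(0)=\beta_v(m)=0$. Define $p_o=p$, and $p_u=\alpha_v$ for $u\in\ch(v)$. Define also
\begin{equation*}
G_v(z)=\sum_xc_v(z,x)F_v^*(x),\qquad
\Gamma_v(x|z)=\frac{c_v(z,x)F_v^*(x)}{G_v(z)},\qquad
\tilde p_v(x)=\sum_z\alpha_v(z)\Gamma_v(x|z).
\end{equation*}
Stationarity with respect to $f_v(x)$ reads
\begin{equation}\label{eq:kkt}
\tilde p_v(x)=p_v(x)+\beta_v(x-1)-\beta_v(x).
\end{equation}
Summing over $x$ shows, inductively from the root, that $p_v$, $\tilde p_v$ and $\alpha_v$ are probability vectors. We record three further consequences.
\begin{enumerate}
\item Partial sums of (\ref{eq:kkt}) show that $\tilde p_v$ stochastically dominates $p_v$.
\item By (\ref{eq:kkt}) and complementary slackness for (\ref{eq:gp2}), $f_v^*$ has the same mean under $p_v$ and $\tilde p_v$.
\item By complementary slackness for (\ref{eq:gp1}), $G_v(z)=\prod_{u\in\ch(v)}F_u^*(z)$ whenever $\alpha_v(z)>0$.
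\end{enumerate}

\emph{Step 2: general $n$.} The functions $\prod_tF_v^*(x_t)$ form an admissible family, so $J_n\ge nJ_1$. Now let $(F_v)$ be any admissible family on $\cX^n$, and put
\begin{equation*}
\rho_v(x)=\frac{F_v(x)}{\prod_tF_v^*(x_t)},\qquad
e_v=\E_{p_v^{\otimes n}}[\log\rho_v]\in[-\infty,\infty).
\end{equation*}
Since $F_v$ is nondecreasing, a coordinatewise coupling and 1) show that the mean of $\log F_v$ under $p_v^{\otimes n}$ is at most its mean under $\tilde p_v^{\otimes n}$. Together with 2), this gives
\begin{equation}\label{eq:mono}
e_v\le\E_{\tilde p_v^{\otimes n}}[\log\rho_v].
\end{equation}

Take $z\in\cX^n$ with $\alpha_v(z_t)>0$ for all $t$. Dividing (\ref{eq:adm}) by $\prod_tG_v(z_t)$ and using 3), we obtain
\begin{equation*}
\sum_x\Big(\prod_t\Gamma_v(x_t|z_t)\Big)\rho_v(x)\le\prod_{u\in\ch(v)}\rho_u(z).
\end{equation*}
Take logarithms, apply Jensen's inequality on the left, and average over $z\sim\alpha_v^{\otimes n}$. The result is
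\begin{equation*}
\E_{\tilde p_v^{\otimes n}}[\log\rho_v]\le\sum_{u\in\ch(v)}e_u.
\end{equation*}
With (\ref{eq:mono}), this shows that $e_v\le\sum_{u\in\ch(v)}e_u$ at every node. The sum is empty at a leaf, so $e_o\le0$ by induction. This is the inequality $\E[\log F_o(X^n)]\le nJ_1$.

\section{Proof of Lemma \ref{le:real}}\label{app:real}

Let $(F_K)$ be a positive admissible family on $\cX$ that attains $J(\lambda)$. Put
\begin{equation*}
G_K(z)=\sum_xc_K(z,x)F_K(x),\qquad \Pi_K(z)=\prod_{C\in\ch(K)}F_C(z),
\end{equation*}
and give $F_K$, $G_K$ and $\Pi_K$ the value $0$ at the argument $0$. From (\ref{eq:c}),
\begin{equation}\label{eq:incr}
G_K(y)-G_K(y-1)=\frac{F_K(y)-F_K(y-1)}{w_K(y)}.
\end{equation}
Thus $G_K$ and $\Pi_K$ are nondecreasing, and $G_K\le\Pi_K$ by admissibility.

We couple their increments by quantiles. For $u,y\in\cX$, let $r_K(y|u)$ be the fraction of the interval $(\Pi_K(u-1),\Pi_K(u)]$ that lies in $(G_K(y-1),G_K(y)]$. Set $r_K(y|u)=0$ if the first interval is empty. Then $\sum_yr_K(y|u)\le1$. Since $G_K(m)\le\Pi_K(m)$,
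\begin{equation}\label{eq:push}
\sum_u\big(\Pi_K(u)-\Pi_K(u-1)\big)r_K(y|u)=G_K(y)-G_K(y-1).
\end{equation}
If $r_K(y|u)>0$, then $\Pi_K(u-1)<G_K(y)\le\Pi_K(y)$, so $u\le y$.

For a configuration $y_\cT$, let $u_K=\max_{C\in\ch(K)}y_C$, with $u_K=1$ at a leaf. Give the part of the configuration at and below $K$ the weight
\begin{equation*}
\Omega_K=\prod_{C\in\cT,\,C\subseteq K}r_C(y_C|u_C)\,w_C(y_C).
\end{equation*}
We claim that the total weight of the configurations with $y_K\le x$ is $F_K(x)$. Suppose that this holds for the children of $K$. Their subtrees are disjoint, so the configurations strictly below $K$ with $u_K\le x$ have total weight $\Pi_K(x)$. This is also true at a leaf. By (\ref{eq:push}) and (\ref{eq:incr}), the configurations with $y_K=y$ then have total weight $F_K(y)-F_K(y-1)$. The claim follows by induction.

Consequently
\begin{equation*}
P(y_\cT|x)=\frac{\Omega_{\cI_L}\,\mathbf{1}\{y_{\cI_L}\le x\}}{F_{\cI_L}(x)}
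\end{equation*}
is a conditional law. On its support $y_K\le y_{\cI_L}\le x$ for all $K$, so it defines a test channel. As $u_K$ is a function of $Y_{(K)}$ and $r_K(\cdot|u)$ has mass at most one,
\begin{equation*}
H(Y_K|Y_{(K)})\le-\E[\log r_K(Y_K|u_K)].
\end{equation*}
Therefore
\begin{equation*}
\Phi\le\E\left[\log\frac{P(Y_\cT|X)}{\prod_Kr_K(Y_K|u_K)}\right]
=\sum_K\lambda_K\E[g_K(Y_K)]-\E[\log F_{\cI_L}(X)].
\end{equation*}
The last expectation is $J(\lambda)$, which proves the lemma.

\section{Proof of Lemma \ref{le:ach}}\label{app:ach}

By time sharing we may take $Q$ constant. Order $\cT$ so that each node comes after its descendants, and let $Y_{<K}$ collect the variables that precede $Y_K$. Quantize the source successively in this order. At node $K$, use a random codebook superposed on the codewords chosen for its descendants, with rate slightly above
\begin{equation*}
I(Y_K;X,Y_{<K}|Y_{(K)})=H(Y_K|Y_{(K)})-H(Y_K|X,Y_{<K}).
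\end{equation*}
By the covering lemma \cite[Ch.~3]{EK}, with probability tending to one the encoder finds at each stage a codeword jointly typical with the source and all earlier codewords. By the chain rule, the displayed rates sum to $\Phi$.

Store the index chosen at node $K$ in description $\min K$. Receiver $K$ then has the indices of all nodes $C\subseteq K$, so it can recover its codeword. We use the robust typicality of \cite{EK}, under which a typical sequence contains no tuple of probability zero. When encoding succeeds, it follows that $Y_K(t)\le X(t)$ for all $t$ and that the distortions are close to their expected values. When encoding fails, every description takes a reserved value and all receivers output the least letter. This output is always valid, and its contribution to the expected distortion vanishes.

\section{Proof of Theorem \ref{th:exp}}\label{app:exp}

Write $\mathrm{Exp}(a)$ for the exponential law with mean $a$. Put $\mu=(d-d_0)/(L-1)$ and $\nu=L\mu$. Then $\mu\ge d_0$ and $d\le\nu\le2d$, and the main term in (\ref{eq:exp}) is
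\begin{equation*}
\theta=-\log d_0-\log L-(L-1)\log\nu.
\end{equation*}

\emph{Lower bound.} Let $V$ equal $0$ with probability $d_0/\mu$ and be $\mathrm{Exp}(\mu)$ otherwise. Then $\E[V]=\mu-d_0$. Comparing Laplace transforms shows that adding an independent copy of $V$ to an $\mathrm{Exp}(d_0)$ variable gives an $\mathrm{Exp}(\mu)$ variable. Let $Z^n=X^n+V^n$, with $V^n$ i.i.d.\ and independent of everything else. For any code, with $M=(M_1,\dots,M_L)$,
\begin{equation*}
\sum_kH(M_k)\ge\sum_kI(M_k;Z^n)+I(M;X^n|Z^n).
\end{equation*}
The pairs $(X(t),Z(t))$ are i.i.d. Sampling at a uniformly random time therefore bounds the sum rate below by $\sum_kI(Y_k;Z)+I(Y_0;X|Z)$, where $Y_k$ and $Y_0$ are the individual and central outputs. We omit the slack $\epsilon$ of Definition \ref{def:code}, in which the following estimates are continuous.

The variable $Z-Y_k$ is nonnegative with mean at most $d+\mu-d_0=\nu$. Hence
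\begin{equation*}
I(Y_k;Z)\ge h(Z)-\log(e\nu).
\end{equation*}
Let $N=X-Y_0$. Conditionally on $Y_0$, the relative entropy of $N+V$ with respect to $\mathrm{Exp}(\mu)$ is at most that of $N$ with respect to $\mathrm{Exp}(d_0)$, by data processing. This gives
\begin{equation*}
h(N+V|Y_0)-h(N|Y_0)\ge\log\frac{\mu}{d_0}+\big(d_0-\E[N]\big)\Big(\frac1{d_0}-\frac1\mu\Big)\ge\log\frac\mu{d_0}.
\end{equation*}
Thus $I(Y_0;X|Z)=I(Y_0;X)-I(Y_0;Z)\ge h(X)-h(Z)+\log(\mu/d_0)$. Adding these bounds and using $h(Z)\ge h(X)=1$ gives $\Rs\ge\theta$.

\emph{Upper bound.} Write $X=Y+N$ with independent summands, where $N\sim\mathrm{Exp}(d_0)$, and $Y$ equals $0$ with probability $d_0$ and is $\mathrm{Exp}(1)$ otherwise. Then $I(X;Y)=-\log d_0$. Independently, choose $j$ uniformly in $\cI_L$ and draw i.i.d.\ $E_k\sim\mathrm{Exp}(\nu)$. Set $Y_j=Y$, and $Y_k=(Y-E_k)^+$ for $k\ne j$. Then $Y=\max_kY_k$, $\E[X-Y]=d_0$ and $\E[X-Y_k]\le d$.

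Let $P$ be the law of $(Y_1,\dots,Y_L)$, and let $r=d\,\delta_0+(1-d)\mathrm{Exp}(1)$. Round the $Y_k$ down to a fine finite grid, and let the central receiver output their maximum. Data processing, Corollary \ref{cor:real} and the continuity of $\varphi$ then give
\begin{equation*}
\Rs\le I(X;Y)+D(P\|r^{\otimes L}).
\end{equation*}

We bound the logarithm of the likelihood ratio $dP/dr^{\otimes L}$. If $Y>0$, coordinate $j$ contributes at most $-\log L-\log(1-d)$. A coordinate $k\neq j$ contributes $-\log\nu-E_k/\nu+Y_k-\log(1-d)$ if $Y_k>0$, and $-Y/\nu-\log d$ if $Y_k=0$. If $Y=0$, the logarithm equals $\log(d_0/d^L)$. Using $\nu\le2d$ and $d_0\le d/L$, in every case it is at most
\begin{equation*}
-\log L-L\log(1-d)+\sum_{k\ne j}\Big[-\log\nu+Y-\frac{\min(E_k,Y)}{\nu}+\mathbf{1}\{E_k\ge Y\}\log2\Big].
\end{equation*}
Finally,
\begin{equation*}
\E\Big[Y-\frac{\min(E_k,Y)}{\nu}\Big]=\frac{(1-d_0)\nu}{1+\nu}\le\nu,\qquad
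\mathbb{P}(E_k\ge Y)\le d_0+\nu.
\end{equation*}
Hence $D(P\|r^{\otimes L})\le-\log L-(L-1)\log\nu+O(d)$, and $\Rs\le\theta+O(d)$.

\end{document}
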